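\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}

\title[Infinity-eigenvalue problem via cones]{The infinity-eigenvalue problem in metric spaces\\ via a single comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of the theorems of Liu and Mitsuishi on the principal eigenvalue and eigenfunctions of the $\infty$-Laplacian in a proper geodesic space. We show that the two conditions defining a positive supersolution amount to one property of comparison with cones, in which a sufficiently flat cone may have its vertex inside the comparison set. Perron's method then needs no theory of the eikonal equation. We also prove the minimality of the eigenvalue without the regularity assumptions previously imposed on the domain.
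\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In this paper, we revisit the eigenvalue problem
\begin{align}
\min\{|\nabla u|-\lambda u,\ -\Delta_\infty u\}&=0\quad\text{in $\Omega$,}\label{eigen}\\
u&=0\quad\text{on $\pO$}\label{dirichlet}
\end{align}
in a metric space $(\X,d)$. Our standing assumptions are the following.
\begin{itemize}
\item $\X$ is geodesic and proper: any two points are joined by a curve whose length equals their distance, and closed bounded sets are compact.
\item $\Omega\subsetneq\X$ is a bounded domain, that is, a nonempty bounded connected open set.
\end{itemize}
We write $B_r(x)$ for open balls and set
\[
\delta(x)=d(x,\pO),\qquad R_\infty=\max_{\Oba}\delta,\qquad \Lambda_\infty=\frac1{R_\infty}.
\]
The nonempty set $\M(\Omega)=\{x\in\Omega:\delta(x)=R_\infty\}$ is called the high ridge.

In $\R^n$, the problem was derived in \cite{JLM, FIN} from the eigenvalue problem for the $p$-Laplacian by letting $p\to\infty$. Liu and Mitsuishi \cite{LM} formulated and solved it in proper geodesic spaces, with no measure available. Their supersolutions satisfy two conditions of different kinds. The inequality $-\Delta_\infty u\ge0$ is read as comparison with cones from below \cite{CEG, ACJ, JS}. The inequality $|\nabla u|\ge\lambda u$ is read in the Monge sense \cite{LSZ}, as a pointwise bound on the subslope
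\[
|\nabla^-u|(x)=\limsup_{y\to x}\frac{\max\{u(x)-u(y),0\}}{d(x,y)}.
\]

An eigenfunction is obtained in \cite{LM} as an infimum of supersolutions. Comparison with cones passes to an infimum at once, but a bound on the subslope does not. For this step, \cite[Proposition 3.6 and Appendix A]{LM} takes logarithms, solves auxiliary eikonal equations on balls by the McShane--Whitney formula, and applies a comparison principle for Monge solutions. More recently, Liu and Wiranata \cite{LW} used Ekeland's principle to characterize Monge supersolutions by difference quotients over spheres, and built on this a Perron method for eikonal equations in complete length spaces. That work offers another treatment of the first-order condition. Our purpose is to show that, for \eqref{eigen}, this condition needs no separate treatment.

\subsection{Main results}

We use the notion of solutions of \cite{LM}, recalled in Section \ref{sec:def}. The first two theorems are the main results of that paper.

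\begin{thm}[$\infty$-eigenvalue, {\cite[Theorem 1.1]{LM}}]\label{thm value}
For a bounded domain $\Omega\subsetneq\X$ in a proper geodesic space,
\[
\sup\{\lambda\in\R:\text{\eqref{eigen} has a positive supersolution}\}=\Lambda_\infty.
\]
\end{thm}

Let $\cS$ be the class of functions $u:\Oba\to[0,\infty)$ that are positive supersolutions of \eqref{eigen} in $\Omega$ with $\lambda=\Lambda_\infty$ and satisfy
\begin{equation}\label{ridge}
u=\max_{\Oba}u=1\quad\text{on $\M(\Omega)$.}
\end{equation}

\begin{thm}[Existence of $\infty$-eigenfunctions, {\cite[Theorem 1.2]{LM}}]\label{thm exist}
For a bounded domain $\Omega\subsetneq\X$ in a proper geodesic space, the function
\[
u_\infty(x)=\inf_{u\in\cS}u(x),\quad x\in\Oba,
\]
is a positive solution of \eqref{eigen} with $\lambda=\Lambda_\infty$ and satisfies \eqref{dirichlet} and \eqref{ridge}. It is continuous, and in fact $\Lambda_\infty$-Lipschitz, in $\Oba$.
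\end{thm}

Let us explain the idea. Comparison from below with a cone $\phi=a-k\,d(z,\cdot)$ in an open set $\cO$ is the implication
\begin{equation}\label{comp}
\phi\le u\ \text{ on $\partial\cO$}\quad\Longrightarrow\quad\phi\le u\ \text{ in $\cO$.}
\end{equation}
For $\infty$-superharmonic functions it is required only when $z\notin\cO$. We prove in Proposition \ref{prop key} that \emph{the eikonal inequality is the same implication for $z\in\cO$ and $k<\lambda a$}. Positive supersolutions are thus described by a single order property. It is plainly preserved by the two operations of Perron's method, taking infima and gluing, and no slope has to be followed through either of them.

The outline of the proof remains that of \cite{LM}; see \cite{CIL} for Perron's method in general and \cite{Ju, ACJ} for its use with absolutely minimizing extensions. What disappears is the logarithmic transform, the auxiliary eikonal problems and their comparison principle. Besides Proposition \ref{prop key}, we use only two short lemmas. One is a classical cone estimate, which gives positivity, regularity and the upper bound for the eigenvalue together. The other shows that $\delta$ is a supersolution. Adapting the family of cones to the equation is a known device, as with the exponential cones of \cite{PPS}. Here the cones are unchanged and only the restriction on the vertex is relaxed.

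The second of these lemmas also leads to a short proof of the following result, which is not needed for the theorems above.

\begin{thm}[Minimality of the eigenvalue]\label{thm minimal}
For a bounded domain $\Omega\subsetneq\X$ in a proper geodesic space and $\lambda<\Lambda_\infty$, every subsolution $u\in C(\Oba)$ of \eqref{eigen} with $u\le0$ on $\pO$ is nonpositive in $\Oba$.
\end{thm}

In \cite[Theorem 3.10]{LM}, this is obtained when $\pO=\partial\Oba$ and $\Omega$ can be approximated from outside by suitably regular domains. Whether a smaller eigenvalue can occur in a general domain is left open in \cite[Section 3.1]{LM}. By the three theorems, \eqref{eigen}--\eqref{dirichlet} has a positive solution in $C(\Oba)$ if and only if $\lambda=\Lambda_\infty$.

Section \ref{sec:def} contains the definitions and the characterization of supersolutions. The theorems are proved in Section \ref{sec:eigen}. No proof relies on a cited result.

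\section{Definition and characterization of solutions}\label{sec:def}

We often use the fact that a curve from a point of an open set $\cO$ to a point outside $\cO$ meets $\partial\cO$. In particular, $\pO\ne\emptyset$, and $B_r(x)\subset\subset\Omega$ for $x\in\Omega$ and $0<r<\delta(x)$. Here $\cO\subset\subset\Omega$ means $\overline{\cO}\subset\Omega$. Balls are connected, so everything in this section also applies with $\Omega$ replaced by a ball contained in it.

By a \emph{cone} we mean a function
\begin{equation}\label{cone}
\phi=a-k\,d(z,\cdot),\qquad a\in\R,\quad k\ge0,\quad z\in\X,
\end{equation}
and we call $z$ its vertex. The next two definitions are those of \cite{LM}.

\begin{defi}[$\infty$-superharmonic functions]
A function $u:\Omega\to\R$ is $\infty$-superharmonic if it is bounded from below and \eqref{comp} holds for all open sets $\cO\subset\subset\Omega$ and all cones with vertex in $\Omega\setminus\cO$.
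\end{defi}

\begin{defi}[Solutions of the eigenvalue problem]
Let $u$ be locally Lipschitz in $\Omega$. It is a supersolution of \eqref{eigen} if it is $\infty$-superharmonic and $|\nabla^-u|\ge\lambda u$ everywhere in $\Omega$. It is a subsolution if
\begin{equation}\label{sub}
\lim_{r\to0+}\inf_{B_r(x_0)}|\nabla^-v|\le\lambda u(x_0)
\end{equation}
whenever $v$ is $\infty$-superharmonic in a ball $B_{r_0}(x_0)\subset\Omega$ and $u-v$ has a strict local maximum at $x_0$. It is a solution if it has both properties.
\end{defi}

We start with a standard estimate of Harnack type; compare \cite{LiMa, ACJ} and \cite[Lemma 2.4]{LM}.

\begin{lem}[Cone estimate]\label{lem cone}
If $u\ge0$ is $\infty$-superharmonic in $\Omega$, then
\begin{equation}\label{est}
u(x)-u(y)\le\frac{u(x)}{\delta(x)}\,d(x,y)\quad\text{for all $x,y\in\Omega$.}
\end{equation}
Consequently, $u$ is locally Lipschitz, and either $u>0$ or $u\equiv0$ in $\Omega$.
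\end{lem}

\begin{proof}
For $0<r<\delta(x)$, the cone $u(x)(1-d(x,\cdot)/r)$ agrees with $u$ at $x$ and is nonpositive outside $B_r(x)$. By comparison in $B_r(x)\setminus\{x\}$, it lies below $u$ in all of $\Omega$. Letting $r\to\delta(x)$ gives \eqref{est}.

Fix $y\in\Omega$ and let $\rho=\delta(y)/3$. For $x\in B_\rho(y)$ we have $\delta(x)\ge2\rho$, so \eqref{est} gives $u(x)\le2u(y)$. By \eqref{est} again, $u$ is Lipschitz in $B_\rho(y)$ with constant $u(y)/\rho$. Hence the zero set of $u$ is both closed and open in the connected set $\Omega$.
\end{proof}

Subtracting a lower bound, we see that every $\infty$-superharmonic function is locally Lipschitz.

Let $\lambda>0$. For an open set $\cO$ and a cone $\phi$ as in \eqref{cone}, we call the pair $(\cO,\phi)$ \emph{admissible} if
\[
z\notin\cO\qquad\text{or}\qquad k<\lambda a.
\]
We say that $u$ has \emph{property $(C_\lambda)$} in $\Omega$ if \eqref{comp} holds for every admissible pair with $\cO\subset\subset\Omega$.

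\begin{prop}[Supersolutions by comparison with cones]\label{prop key}
Let $\lambda>0$. A positive function $u$ in $\Omega$ is a supersolution of \eqref{eigen} if and only if it has property $(C_\lambda)$.
\end{prop}

\begin{proof}
Let $u$ be a supersolution, and let $(\cO,\phi)$ be admissible with $\cO\subset\subset\Omega$ and $\phi\le u$ on $\partial\cO$.

If $z\notin\cO$, we only have to move the vertex into $\Omega$. Given $x\in\cO$, take $p\in\partial\cO$ on a geodesic from $x$ to $z$. The cone $\phi(p)-k\,d(p,\cdot)$ lies below $\phi$, agrees with $\phi$ at $x$, and has its vertex in $\Omega\setminus\cO$. Hence $\phi(x)\le u(x)$.

If $z\in\cO$, then $\lambda a>k\ge0$. Put $t=\min\{1,u(z)/a\}>0$. We have $t\phi\le u$ on $\partial\cO\cup\{z\}$, and therefore in $\cO$ by comparison in $\cO\setminus\{z\}$. If $t<1$, then $t\phi$ touches $u$ from below at $z$, so that
\[
|\nabla^-u|(z)\le tk<\lambda ta=\lambda u(z),
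\]
which is impossible. Thus $t=1$ and $\phi\le u$ in $\cO$.

Conversely, let $u$ have property $(C_\lambda)$. Then $u$ is $\infty$-superharmonic and hence locally Lipschitz. Suppose that $|\nabla^-u|(z)<k<\lambda u(z)$ for some $z\in\Omega$ and some $k$. For a small $r>0$, we have $u>u(z)-kr$ on the compact set $\partial B_r(z)$, and so $u\ge a-kr$ there for some $a>u(z)$. Since $k<\lambda a$, the pair $(B_r(z),\,a-k\,d(z,\cdot))$ is admissible. Then \eqref{comp} gives $a\le u(z)$, a contradiction.
\end{proof}

Scaling by $t$ until contact occurs is the familiar way of deriving a maximum principle from a positive supersolution; compare \cite{BNV}.

\section{Eigenvalue and eigenfunctions}\label{sec:eigen}

\subsection{Identification of the eigenvalue}

The following lemma is needed for Theorems \ref{thm value} and \ref{thm exist} only with $v=\delta$ and $L=1$.

\begin{lem}[A criterion for $\infty$-superharmonicity]\label{lem descent}
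Let $v:\X\to[0,\infty)$. Assume that for each $x\in\Omega$ there are $L=L(x)\ge0$ and a curve $\Gamma$ from $x$ to $\pO$ such that
\begin{align}
v(p)&\le v(x)+L\,d(x,p)\quad\text{for all $p\in\X$,}\label{up}\\
v(p)&\le v(x)-L\,d(x,p)\quad\text{for all $p\in\Gamma$.}\label{down}
\end{align}
Then $v$ is $\infty$-superharmonic in $\Omega$, and $|\nabla^-v|(x)\ge L(x)$ for all $x\in\Omega$.
\end{lem}

\begin{proof}
The bound on the subslope follows from \eqref{down}, since $\Gamma$ meets all small spheres about $x$. Let $\cO\subset\subset\Omega$ be open, let $x\in\cO$, and let $\phi$ be a cone \eqref{cone} with $z\notin\cO$ and $\phi\le v$ on $\partial\cO$. If $k\le L$, we take $p\in\Gamma\cap\partial\cO$ and get
\[
\phi(x)\le\phi(p)+k\,d(x,p)\le v(p)+L\,d(x,p)\le v(x).
\]
If $k>L$, we take $p\in\partial\cO$ on a geodesic from $x$ to $z$ and get
\[
\phi(x)=\phi(p)-k\,d(x,p)\le v(p)-L\,d(x,p)\le v(x).\qedhere
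\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm value}]
Lemma \ref{lem descent} applies to $\delta$, with $L=1$ and $\Gamma$ a geodesic from $x$ to a nearest point of $\pO$. Since $|\nabla^-\delta|\ge1\ge\Lambda_\infty\delta$ in $\Omega$, the function $\delta$ is a positive supersolution for $\lambda=\Lambda_\infty$. If $u$ is a positive supersolution for some $\lambda$, then \eqref{est} gives $\lambda u\le|\nabla^-u|\le u/\delta$. At a point of $\M(\Omega)$, this reads $\lambda\le\Lambda_\infty$.
\end{proof}

\subsection{Existence of eigenfunctions}

In this subsection, $\lambda=\Lambda_\infty$.

\begin{proof}[Proof of Theorem \ref{thm exist}]
By the preceding proof, $\lambda\delta\in\cS$. Hence $0\le u_\infty\le\lambda\delta$, so $u_\infty$ satisfies \eqref{dirichlet} and is continuous at each point of $\pO$. It inherits \eqref{ridge} from the members of $\cS$.

We first show that $u_\infty$ is a supersolution. A cone lies below $u_\infty$ on a set exactly when it lies below every $u\in\cS$ there. Since each $u\in\cS$ has property $(C_\lambda)$ by Proposition \ref{prop key}, so does $u_\infty$. Thus $u_\infty$ is positive in $\Omega$ by Lemma \ref{lem cone} and \eqref{ridge}, and it is a supersolution by Proposition \ref{prop key}. Moreover, \eqref{est} and $u_\infty\le\lambda\delta$ show that it is $\lambda$-Lipschitz in $\Omega$, hence in $\Oba$.

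Suppose now that $u_\infty$ is not a subsolution, so that \eqref{sub} fails for some $x_0$ and some test function $v$. Adding a constant to $v$, we may assume $v(x_0)=u_\infty(x_0)$. As $v$ touches $u_\infty$ from above at $x_0$,
\[
\lambda u_\infty(x_0)<|\nabla^-v|(x_0)\le|\nabla^-u_\infty|(x_0)\le\lambda,
\]
and so $u_\infty(x_0)<1$. By continuity and the failure of \eqref{sub}, there is a ball $B_{2r}(x_0)$ in the domain of $v$ on which
\[
u_\infty<1,\qquad\inf v>0,\qquad|\nabla^-v|\ge\lambda v,\qquad v>u_\infty\ \text{except at $x_0$.}
\]
Let $B=B_r(x_0)$. For small $\vep>0$, the function $v-\vep$ exceeds $u_\infty$ on the compact set $\partial B$. It is also a positive supersolution in $B_{2r}(x_0)$, and so has property $(C_\lambda)$ there. Define
\[
w=\begin{cases}\min\{u_\infty,\,v-\vep\}&\text{in $B$,}\\ u_\infty&\text{in $\Oba\setminus B$.}\end{cases}
\]
Then $w$ is positive in $\Omega$, and it satisfies \eqref{ridge} because $B$ does not meet $\M(\Omega)$.

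Let $(\cO,\phi)$ be admissible with $\cO\subset\subset\Omega$ and $\phi\le w$ on $\partial\cO$. Since $w\le u_\infty$, we have $\phi\le u_\infty$ in $\overline{\cO}$. A point of $\partial(\cO\cap B)$ lies either in $\overline{\cO}\cap\partial B$, where $\phi\le u_\infty<v-\vep$, or in $B\cap\partial\cO$, where $\phi\le w\le v-\vep$. The pair $(\cO\cap B,\phi)$ is again admissible, so $\phi\le v-\vep$ in $\cO\cap B$. Therefore $\phi\le w$ in $\cO$.

Thus $w$ has property $(C_\lambda)$, and $w\in\cS$ by Proposition \ref{prop key}. But $w(x_0)=u_\infty(x_0)-\vep$, contrary to the definition of $u_\infty$.
\end{proof}

\begin{rmk}[Variants of the class $\cS$]
The only members of $\cS$ that we constructed, $\lambda\delta$ and $w$, are continuous in $\Oba$. The theorem therefore holds, with the same $u_\infty$, if continuity in $\Oba$ is added to the definition of $\cS$. The proof is also unchanged if \eqref{ridge} is imposed only on a nonempty subset of $\M(\Omega)$. This gives the eigenfunctions with partial constraints of \cite[Remark 3.8]{LM}.
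\end{rmk}

\subsection{Minimality of the eigenvalue}

As in \cite[Theorem 3.10]{LM}, we touch a subsolution from above by a concave power of a distance. The difficulty is that \eqref{sub} requires the contact to be strict, which is arranged in \cite{LM} by deforming the domain. We keep the domain fixed and use a lower envelope of distance functions centered along one geodesic.

\begin{proof}[Proof of Theorem \ref{thm minimal}]
Suppose that $u$ is positive somewhere. Choose $\eta\in(0,1)$ with $(1-\eta)/(R_\infty+\eta)>\lambda$, and let
\[
h(t)=c\,(t+\eta)^{1-\eta}\quad\text{for $t\ge0$,}\qquad c=\max_{\Oba}\frac{u}{(\delta+\eta)^{1-\eta}}>0.
\]
Then $h$ is positive, increasing and strictly concave, $h'>\lambda h$ on $[0,R_\infty]$, and $u\le h(\delta)$ in $\Oba$. The contact set $K=\{u=h(\delta)\}$ is a nonempty compact subset of $\Omega$. Let $x_0$ minimize $\delta$ on $K$ and put $T=\delta(x_0)$. Take a unit-speed geodesic $\gamma:[0,T]\to\X$ with $\gamma(0)\in\pO$ and $\gamma(T)=x_0$. Since $\delta(\gamma(s))\le s$, it meets $K$ only at $x_0$. Define
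\[
v(x)=\min_{0\le s\le T}\bigl\{h(s)+h'(s)\,d(x,\gamma(s))\bigr\},\quad x\in\X.
\]

Fix $x\in\Omega$ and a minimizing $s$. By concavity and the triangle inequality,
\[
v(x)\ge h\bigl(s+d(x,\gamma(s))\bigr)\ge h(\delta(x))\ge u(x).
\]
The first inequality is strict unless $x=\gamma(s)$, and the last is strict unless $x\in K$. Hence $v>u$ in $\Omega\setminus\{x_0\}$, while $v(x_0)\le h(T)=u(x_0)$. So $u-v$ has a strict maximum at $x_0$.

For the same $x$ and $s$, let $L=h'(s)$. Let $\Gamma$ follow a geodesic from $x$ to $\gamma(s)$ and then run back along $\gamma$ to $\gamma(0)$. The bound $v(p)\le h(s)+L\,d(p,\gamma(s))$ gives \eqref{up}, and it gives \eqref{down} on the first part of $\Gamma$. On the second part, where $p=\gamma(t)$ with $t\le s$, concavity yields
\[
v(p)\le h(t)\le h(s)-L(s-t)=v(x)-L\bigl(d(x,\gamma(s))+s-t\bigr)\le v(x)-L\,d(x,p).
\]
By Lemma \ref{lem descent}, $v$ is $\infty$-superharmonic in $\Omega$. Since $h'(s)\ge h'(T)$, the lemma also gives
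\[
|\nabla^-v|\ge h'(T)>\lambda h(T)=\lambda u(x_0)\quad\text{in $\Omega$.}
\]
This contradicts \eqref{sub}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} G.~Aronsson, M.~G. Crandall, and P.~Juutinen. A tour of the theory of absolutely minimizing functions. \emph{Bull. Amer. Math. Soc. (N.S.)}, 41:439--505, 2004.

\bibitem{BNV} H.~Berestycki, L.~Nirenberg, and S.~R.~S. Varadhan. The principal eigenvalue and maximum principle for second-order elliptic operators in general domains. \emph{Comm. Pure Appl. Math.}, 47:47--92, 1994.

\bibitem{CEG} M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy. Optimal Lipschitz extensions and the infinity Laplacian. \emph{Calc. Var. Partial Differential Equations}, 13:123--139, 2001.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc. (N.S.)}, 27:1--67, 1992.

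\bibitem{FIN} N.~Fukagai, M.~Ito, and K.~Narukawa. Limit as $p\to\infty$ of $p$-Laplace eigenvalue problems and $L^\infty$-inequality of the Poincar\'e type. \emph{Differential Integral Equations}, 12:183--206, 1999.

\bibitem{Ju} P.~Juutinen. Absolutely minimizing Lipschitz extensions on a metric space. \emph{Ann. Acad. Sci. Fenn. Math.}, 27:57--67, 2002.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist, and J.~J. Manfredi. The $\infty$-eigenvalue problem. \emph{Arch. Ration. Mech. Anal.}, 148:89--105, 1999.

\bibitem{JS} P.~Juutinen and N.~Shanmugalingam. Equivalence of AMLE, strong AMLE, and comparison with cones in metric measure spaces. \emph{Math. Nachr.}, 279:1083--1098, 2006.

\bibitem{LiMa} P.~Lindqvist and J.~J. Manfredi. The Harnack inequality for $\infty$-harmonic functions. \emph{Electron. J. Differential Equations}, No.~4, 1995.

\bibitem{LM} Q.~Liu and A.~Mitsuishi. Principal eigenvalue problem for infinity Laplacian in metric spaces. \emph{Adv. Nonlinear Stud.}, 22, 2022. doi:10.1515/ans-2022-0028. Statement numbers refer to arXiv:2109.08897.

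\bibitem{LSZ} Q.~Liu, N.~Shanmugalingam, and X.~Zhou. Equivalence of solutions of eikonal equation in metric spaces. \emph{J. Differential Equations}, 272:979--1014, 2021.

\bibitem{LW} Q.~Liu and M.~B.~P. Wiranata. Stability and Perron's method for Monge solutions of eikonal equations in metric spaces. Preprint, arXiv:2608.18518, 2026.

\bibitem{PPS} Y.~Peres, G.~Pete, and S.~Somersille. Biased tug-of-war, the biased infinity Laplacian, and comparison with exponential cones. \emph{Calc. Var. Partial Differential Equations}, 38:541--564, 2010.

\end{thebibliography}

\end{document}
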